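\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fin}{\mathit{Fin}(\beta)}
\newcommand{\be}{\bar{\varepsilon}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}

\title{A short proof of bijectivity for arithmetic codings of Pisot
automorphisms\footnote{{\em Key words and phrases}: Pisot automorphism,
arithmetic coding, homoclinic point, weak finiteness.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a Pisot automorphism of $\T^m$ with expanding eigenvalue $\beta$,
and let $\bt$ be a fundamental homoclinic point for $T$. Sidorov's theorem
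states that for weakly finitary $\beta$ the mapping
\[
\varphi_{\bt}(\be)=\sum_{k\in\Z}\varepsilon_kT^{-k}\bt
\]
from the two-sided $\beta$-compactum to the torus is bijective almost
everywhere. We give a short self-contained proof. The points of the torus
all of whose codings have the same fractional part form an open set, weak
finiteness supplies one such point, and the ergodicity of $T$ does the rest.
The proof uses no measure estimates, no entropy and no tilings.
\end{abstract}

\section{Introduction}

Let $M\in GL(m,\Z)$ be a matrix whose characteristic polynomial is the minimal
polynomial of a Pisot number $\beta$. Thus $\beta>1$ is a simple eigenvalue of
$M$, and the other eigenvalues have modulus less than $1$. The induced
automorphism $T$ of $\T^m=\R^m/\Z^m$ is called a \textit{Pisot automorphism}.
The number $\beta$ is a unit, so $\beta^{-1}\in\Z[\beta]$.

The purpose of this note is to give a simple proof of the main theorem of
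Sidorov \cite{Si}, according to which $T$ is coded bijectively a.e.\ by
two-sided expansions in base $\beta$. We begin with these expansions.

Let $\tau(x)=\beta x-[\beta x]$ for $x\in[0,1)$. The
\textit{$\beta$-expansion} of $x$ is the sequence of digits
$\varepsilon_k=[\beta\tau^{k-1}x]$, $k\ge1$. It satisfies
$x=\sum_{k\ge1}\varepsilon_k\beta^{-k}$. For any sequence
$\be\in\{0,1,\dots,[\beta]\}^{\Z}$ and $n\in\Z$ put
\[
x_n(\be)=\sum_{k\ge1}\varepsilon_{n+k}\beta^{-k},
\qquad\text{so that}\qquad
\beta x_n(\be)=\varepsilon_{n+1}+x_{n+1}(\be).
\]
The \textit{two-sided $\beta$-compactum} $X_\beta$ consists of the sequences
all of whose right tails are $\beta$-expansions. (Parry's lexicographic
description of this set \cite{Pa} will not be needed.) By the last identity,
$\be\in X_\beta$ if and only if $x_n(\be)<1$ for all $n$, and in that case
\begin{equation}\label{greedy}
\varepsilon_{n+1}=[\beta x_n(\be)],\qquad x_{n+1}(\be)=\tau x_n(\be).
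\end{equation}
Despite its name, $X_\beta$ is not closed, so we also use the compact set
\[
Y_\beta=\{\be\in\{0,1,\dots,[\beta]\}^{\Z}: x_n(\be)\le1\text{ for all }n\in\Z\}
\supset X_\beta .
\]
Each $x_n$ is continuous in the product topology, and the shift
$(\sigma\be)_k=\varepsilon_{k+1}$ maps each of $X_\beta$, $Y_\beta$ onto
itself.

Let $\Fin\subset\Z[\beta]$ be the set of $x\ge0$ with a finite expansion. It is
invariant under multiplication by $\beta^{\pm1}$, and $x\in[0,1)$ belongs to it
if and only if $\tau^Nx=0$ for some $N$.

\begin{definition}\label{wf}
The number $\beta$ is \textbf{weakly finitary} if for every nonnegative
$x\in\Z[\beta]$ and every $\delta>0$ there is $g\in\Fin\cap[0,\delta)$ with
$x+g\in\Fin$.
\end{definition}

This property goes back to Hollander \cite{Hol} and Akiyama \cite{Ak}. It is
weaker than being \textit{finitary}, which means that $\Fin$ contains all
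nonnegative elements of $\Z[\beta]$ \cite{FS}. Barge \cite{Ba} has since shown
that every Pisot number is weakly finitary. We neither use nor reprove that
result: weak finiteness is a hypothesis here, as it is in \cite{Si}.

The hypothesis enters only through the following lemma. The device of treating
finitely many numbers one after another, at smaller and smaller scales, is
known from the theory of $\beta$-tilings \cite{Ak,KS,MS}.

\begin{lemma}\label{merge}
Let $\beta$ be weakly finitary, let $A\subset\Z[\beta]\cap[0,1)$ be finite, and
let $\delta>0$ satisfy $A+\delta\subset[0,1]$. Then there are $N\ge0$ and a
nonempty open interval $J\subset(0,\delta)$ such that, for each $t\in J$, the
number $\tau^N(a+t)$ is the same for all $a\in A$.
\end{lemma}

\begin{proof}
The map $\tau^N$ is right-continuous and piecewise linear with slope $\beta^N$.
Hence, if $b\in[0,1)$ and $\tau^Nb=0$, then
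\begin{equation}\label{right}
\tau^N(b+g)=\beta^Ng\quad\text{for all sufficiently small }g\ge0.
\end{equation}
In particular, $b+g\in\Fin$ for all sufficiently small $g\in\Fin$.

We show by induction on $\#A$ that $A+f\subset\Fin$ for some
$f\in\Z[\beta]\cap[0,\delta)$. For the empty set take $f=0$. Suppose that $f$
serves for $A\setminus\{a\}$. Definition~\ref{wf} gives arbitrarily small
$g\in\Fin$ with $a+f+g\in\Fin$. If $g$ is small enough, then $f+g<\delta$, and
by the previous paragraph $a'+f+g\in\Fin$ for the other elements $a'$ of $A$.
So $f+g$ serves for $A$.

Now choose $N$ with $\tau^N(a+f)=0$ for all $a\in A$. By (\ref{right}),
$\tau^N(a+t)=\beta^N(t-f)$ for all $a\in A$ and all $t$ in a small interval
$J=(f,f+\eta)\subset(0,\delta)$.
\end{proof}

\section{Statement of the main theorem and first steps of the proof}

Let $p:\R^m\to\T^m$ be the projection. Write $\R^m=E_u\oplus E_s$, where $E_u$
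is the $\beta$-eigenline of $M$ and $E_s$ is the invariant hyperplane on which
the powers of $M$ tend to zero exponentially. The subgroups $L_u=p(E_u)$ and
$L_s=p(E_s)$ are the unstable and stable leaves through $\mathbf0$. The points
of $\mathcal H(T)=L_u\cap L_s$ are called \textit{homoclinic}; they are the
points $\bt$ with $T^n\bt\to\mathbf0$ as $n\to\pm\infty$. A homoclinic point is
\textit{fundamental} if its orbit generates the group $\mathcal H(T)$.

The \textit{arithmetic coding} with parameter $\bt\in\mathcal H(T)$ is
\[
\varphi_{\bt}(\be)=\sum_{k\in\Z}\varepsilon_kT^{-k}\bt .
\]
The series converges exponentially fast, so $\varphi_{\bt}$ is continuous on
$Y_\beta$, and $\varphi_{\bt}\sigma=T\varphi_{\bt}$.

Codings by homoclinic points were introduced by Vershik \cite{Ve}. Bijectivity
a.e.\ was proved by Sidorov and Vershik \cite{SV} for $m=2$, by Schmidt
\cite{Sch} for finitary $\beta$, and by Sidorov \cite{Si} under the following
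two conditions:
\begin{enumerate}
\item $\bt$ is a fundamental homoclinic point for $T$;
\item $\beta$ is weakly finitary.
\end{enumerate}
(It is also assumed in \cite{Si} that $M$ is conjugate over $\Z$ to a companion
matrix. As noted there, this follows from condition~1. We shall not use it.)

\begin{theorem}\label{main}
Under conditions 1 and 2, almost every $y\in\T^m$ with respect to Haar measure
has exactly one preimage under $\varphi_{\bt}:X_\beta\to\T^m$. More precisely,
if $y\notin L_s$ and the backward orbit $\{T^{-n}y:n\ge0\}$ is dense, then $y$
has exactly one preimage in $Y_\beta$, and this preimage lies in $X_\beta$.
\end{theorem}

In particular, every doubly transitive point has exactly one preimage, so the
coding is also almost one-to-one in the sense of \cite{Sch16}.

\smallskip\noindent\textbf{Remark.} The proof in \cite{Si} describes the fibres
by means of periodic expansions, and then estimates the measure of the
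sequences whose tails are changed by an addition. It relies on Garsia's
separation lemma, R\'enyi's density bounds, a bound on the propagation of
carries and an entropy argument. Barge \cite{Ba} obtains the theorem from the
theory of substitution tiling spaces.

The closest approach to ours is that of Akiyama \cite{Ak} and of Kalle and
Steiner \cite{KS}. In \cite{KS} certain fractal tiles are first shown to form a
multiple tiling, with an a.e.\ constant covering degree. Weak finiteness then
gives a point lying in only one tile, and the result is transferred to the
torus. We keep the idea of looking for one good point, and the standard lift
(\ref{lift}) below. The simplification is that the whole theory of the tiles
can be replaced by the openness of one subset of the torus (Step~3). The
passage from this subset to almost all points is in the spirit of the ``magic
word'' argument for finite-to-one codes \cite[\S9.1]{LM}.

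\smallskip
We use two classical facts (see, e.g., \cite{Wa}).
\begin{itemize}
\item[(K)] (Kronecker.) If the coordinates of $\bs\in\R^m$ are linearly
independent over $\Q$, then $\{p(t\bs):t\ge0\}$ is dense in $\T^m$.
\item[(E)] A toral automorphism with no root of unity among its eigenvalues is
ergodic for Haar measure. Consequently almost every point has a dense backward
orbit.
\end{itemize}
From now on conditions 1 and 2 hold, $\varphi=\varphi_{\bt}$, and preimages are
taken in $Y_\beta$.

\medskip\noindent\textbf{Step 1 (the unstable leaf).}
If $\mathbf n\in E_u\cap\Z^m$, then the integer vectors $M^{-k}\mathbf n$ tend
to zero, so $\mathbf n=\mathbf0$. Thus $p$ is injective on $E_u$. The
$E_u$-component of an integer vector outside $E_s$ therefore projects to a
nonzero homoclinic point, and so $\bt\ne\mathbf0$. Write
\[
\bt=p(\bs)=p(\bs'),\qquad \bs\in E_u\setminus\{\mathbf0\},\quad \bs'\in E_s .
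\]

\begin{lemma}\label{leaf}
{\rm(i)} If $z\in\R$ and $p(z\bs)\in L_s$, then $z\in\Z[\beta]$.

{\rm(ii)} The half-leaf $\{p(t\bs):t\ge0\}$ is dense in $\T^m$.
\end{lemma}

\begin{proof}
(i) The point $p(z\bs)$ is homoclinic, so it is a finite integer combination of
the points $T^k\bt=p(\beta^k\bs)$. Since $p$ is injective on $E_u$, the number
$z$ is the same combination of the $\beta^k$.

(ii) The rational row vectors annihilating $\bs$ form a proper $M$-invariant
subspace of $\Q^m$. It is zero because the characteristic polynomial of $M$ is
irreducible, so (K) applies.
\end{proof}

\noindent\textbf{Step 2 (the fractional parts of a fibre).}
For $y\in\T^m$ let
\[
S(y)=\{x_0(\be):\be\in Y_\beta,\ \varphi(\be)=y\}\subset[0,1].
\]
The preimages of $T^ny$ are the $\sigma^n$-images of the preimages of $y$.
Hence, for all $n\in\Z$,
\begin{equation}\label{Sn}
S(T^ny)=\{x_n(\be):\be\in Y_\beta,\ \varphi(\be)=y\}.
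\end{equation}

\begin{lemma}\label{fibre}
{\rm(i)} $t\in S(p(t\bs))$ for $0\le t<1$, and $S(y)\neq\emptyset$ for all $y$.

{\rm(ii)} There is a finite set $F\subset\Z[\beta]$ such that
$S(y)-S(y)\subset F$ for all $y$.

{\rm(iii)} If $y\notin L_s$, then all preimages of $y$ lie in $X_\beta$, and
$S(T^ny)=\tau^nS(y)$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Since $T^{-k}\bt=p(\beta^{-k}\bs)=p(M^{-k}\bs')$, we have $\varphi=p\circ\Phi$,
where
\begin{equation}\label{lift}
\Phi(\be)=x_0(\be)\,\bs+\sum_{k\le0}\varepsilon_kM^{-k}\bs' .
\end{equation}
The last sum lies in $E_s$, and $\Phi$ is bounded on $Y_\beta$.

(i) The $\beta$-expansion of $t$, extended by zeros at the places $k\le0$, is
an element of $X_\beta$ with $x_0=t$ and $\Phi=t\bs$. The set
$\varphi(Y_\beta)$ is $T$-invariant, so it contains $p(t\bs)$ for all $t\ge0$.
It is also compact, so it equals $\T^m$ by Lemma~\ref{leaf}(ii).

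(ii) If $\varphi(\be)=\varphi(\be')$, then $\Phi(\be)-\Phi(\be')$ is an integer
vector in a fixed bounded set. Its $E_u$-component is $z\bs$ with
$z=x_0(\be)-x_0(\be')$, so $z$ has only finitely many possible values.
Moreover $z\bs\in\Z^m+E_s$, whence $z\in\Z[\beta]$ by Lemma~\ref{leaf}(i).

(iii) If $x_0(\be)=1$, then $\varphi(\be)\in\bt+L_s=L_s$ by (\ref{lift}). As
$TL_s=L_s$, the same holds if $x_n(\be)=1$ for some $n\in\Z$. So the preimages
of $y\notin L_s$ lie in $X_\beta$, and the formula follows from (\ref{greedy})
and (\ref{Sn}).
\end{proof}

\section{Last steps of the proof and an example}

Let
\[
U=\{y\in\T^m:\#S(y)=1\}.
\]

\noindent\textbf{Step 3 ($U$ is open).}
By Lemma~\ref{fibre}(i) and (ii), the complement of $U$ is the image of
\[
\{(\be,\be')\in Y_\beta\times Y_\beta:\ \varphi(\be)=\varphi(\be'),\
x_0(\be)-x_0(\be')\in F\setminus\{0\}\}
\]
under the continuous map $(\be,\be')\mapsto\varphi(\be)$. This set of pairs is
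compact because $F$ is finite. Hence $U$ is open.

\medskip\noindent\textbf{Step 4 ($U$ is not empty).}
Put $A=F\cap[0,1)$; note that $0\in A$. Since $F$ is finite, there is
$\delta>0$ such that
\[
(t+F)\cap[0,1]=t+A\qquad\text{for }0<t<\delta .
\]
In particular $A+\delta\subset[0,1]$. Take $N$ and $J$ from Lemma~\ref{merge},
choose $t\in J$ outside the countable set $\Z[\beta]$, and let $y=p(t\bs)$. By
Lemma~\ref{fibre}(i) and (ii),
\[
t\in S(y)\subset(t+F)\cap[0,1]=t+A .
\]
By Lemma~\ref{leaf}(i), $y\notin L_s$. So $S(T^Ny)=\tau^NS(y)$ by
Lemma~\ref{fibre}(iii), and this set is a single point by Lemma~\ref{merge}.
Thus $T^Ny\in U$.

\medskip\noindent\textbf{Conclusion of the proof of Theorem~\ref{main}.}
Let $G$ be the set of points $y\notin L_s$ with a dense backward orbit. The
leaf $L_s$ is the projection of a hyperplane, so it is a null set, and $G$ has
full measure by (E).

Let $y\in G$. By Lemma~\ref{fibre}, $y$ has a preimage, and all its preimages
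lie in $X_\beta$. Let $\be$ and $\be'$ be two of them. By Steps 3 and 4,
$T^{-n}y\in U$ for infinitely many $n\ge0$. For each such $n$ we have
$x_{-n}(\be)=x_{-n}(\be')$ by (\ref{Sn}), and therefore
$\varepsilon_k=\varepsilon'_k$ for all $k>-n$ by (\ref{greedy}). Hence
$\be=\be'$. \qed

\medskip
The argument in \cite{Si} also gives the corresponding statement on the
symbolic side, which for us is a corollary. By \cite{Hof}, there is exactly one
shift-invariant probability measure $\mu_\beta$ on $X_\beta$ with entropy
$\log\beta$, the measure of maximal entropy. Let $\mathcal L_m$ denote Haar
measure.

\begin{corollary}
Under conditions 1 and 2, $\varphi_{\bt}$ is an isomorphism of the
measure-preserving systems $(X_\beta,\mu_\beta,\sigma)$ and
$(\T^m,\mathcal L_m,T)$, and $\mu_\beta$-a.e.\ sequence is the only element of
its fibre.
\end{corollary}

\begin{proof}
The set $G$ is Borel and $T$-invariant. The inverse $\varphi^{-1}:G\to X_\beta$
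is continuous, because $Y_\beta$ is compact and the points of $G$ have no other
preimages in it. This inverse carries $\mathcal L_m$ to a shift-invariant
probability measure concentrated on $\varphi^{-1}(G)$. Its entropy is
$h_{\mathcal L_m}(T)=\log\beta$, so it is $\mu_\beta$.
\end{proof}

\noindent\textbf{Example.} We carry out Step~4 explicitly in a case that is not
finitary. Let
$M=\left(\begin{smallmatrix}3&-1\\1&0\end{smallmatrix}\right)$, so that
$\beta=\gamma^2$ with $\gamma$ the golden ratio, and let $\bt$ be fundamental.
Here $\mathbf0\notin U$: the constant sequences of $0$'s and of $1$'s both code
the only fixed point of $T$.

Let $z^*$ denote the Galois conjugate of $z\in\Z[\beta]=\Z[\gamma]$. The integer
vector with $E_u$-component $z\bs$ is $z\bs-z^*\bs'$. By (\ref{lift}), any
$z\in S(y)-S(y)$ thus satisfies $|z|\le1$ and
$|z^*|\le2/(1-\beta^{-1})=2\gamma<4$. No element of $\Z[\gamma]$ has norm $\pm2$
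or $\pm3$, so $z$ is zero or a unit, and we may take
\[
F=\{0,\pm1,\pm\gamma^{-1},\pm\gamma^{-2}\},\qquad
A=\{0,\ \beta^{-1},\ 1-\beta^{-1}\},\qquad \delta=\beta^{-1}.
\]
The elements of $A+\beta^{-2}$ have the finite expansions $.01$, $.11$ and $.2$,
and $\tau^2(a+t)=\beta^2t-1$ for all $a\in A$ and
$t\in(\beta^{-2},2\beta^{-2})$. Consequently $p(u\bs)\in U$ for every
$u\in(1,2)\setminus\Z[\beta]$.

\end{document}
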